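# The Matter Effective Action Induced by Massless and Massive Linearized $N=1$ Supergravity in Anti-de Sitter Space

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We find the effective action induced in generic $N=1$ matter by linearized supergravity, for any negative cosmological constant and any supersymmetric graviton mass. For this purpose we construct a local off-shell action for the massive graviton supermultiplet in four-dimensional anti-de Sitter space. Its superfields can be integrated out in closed form. In components, the result consists of contact terms and the exchange of a graviton, two gravitinos and a vector, with all coefficients fixed by supersymmetry. Adler's flat space effective action is recovered when first the mass and then the curvature are sent to zero. At nonzero curvature the massless limit is continuous for the whole multiplet, contact terms included. At one nonunitary value of the mass, the action acquires a chiral gauge invariance and gives an off-shell description of the partially massless supermultiplet.

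## 1. Introduction

Integrating out linearized supergravity leaves a quadratic form in the multiplet of matter currents. Adler [1] found this form for massless supergravity in Minkowski space, and showed that its supersymmetry depends on contact terms that accompany graviton and gravitino exchange. There are good reasons to lift both restrictions. A supersymmetric vacuum with a gaugino condensate has a negative cosmological constant (see the discussion in [2]). Supersymmetric compactifications to anti-de Sitter space (AdS) also contain massive graviton multiplets.

Several parts of the problem have been treated before. In flat space, massive spin 2 and spin 3/2 exchange have discontinuous massless limits [3]. In AdS these limits are continuous, both for spin 2 [4] and for spin 3/2 [5]. Those calculations add a mass term to each field separately, and the resulting fields do not form a supermultiplet. Off-shell actions for the massive graviton multiplet are known in flat superspace [6,7], where the supersymmetric discontinuity has also been studied [7]. In AdS, the multiplet has component Lagrangians without auxiliary fields [8]. Buchbinder, Hutchings, Kuzenko and Ponds [9] gave its on-shell superfield equations, and an off-shell action for the simpler massive gravitino multiplet. To our knowledge, neither an off-shell action for the massive graviton multiplet in AdS$_4$ nor the effective action it induces has been given.

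We supply both here. The action is Eq. (4.1). The effective action is Eq. (4.8) in superspace and Eq. (5.6) in components. The flat space mass term of [7] cannot simply be covariantized, since an extra chiral multiplet then propagates. We use instead an auxiliary chiral superfield with a superpotential tuned to the curvature. Our results concern the linearized theory. We make no claim about a nonlinear completion or about dynamical supersymmetry breaking.

Section 2 sets up massless supergravity and its currents in AdS, and derives the identity on which the calculation rests. Section 3 reviews the massive graviton, whose treatment we then imitate. Section 4 introduces the massive action and completes the square. Section 5 gives the component result and its limits. Appendix A contains conventions and superspace identities, Appendix B evaluates the wave operator on the component currents, and Appendix C treats a single massive gravitino.

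## 2. Linearized supergravity and its currents in AdS

We take the cosmological constant to be $-3\mu^2$, with $\mu>0$. We write $\int$ and $\int_c$ for the invariant integrals over full and chiral AdS superspace. For real vector superfields and for chiral superfields we use the symmetric pairings

$$(H,J)=\int H^{\alpha\dot\alpha}J_{\alpha\dot\alpha},\qquad \langle\Phi,\Phi'\rangle=\int_c\Phi\Phi'+{\rm c.c.}\tag{2.1}$$

Let $\mathcal C$ be the quadratic Casimir operator of Eq. (A.2), which commutes with all covariant derivatives. For chiral $\Phi$ and for any superfield, respectively, define

$$k\Phi=-\tfrac14(\bar D^2-4\mu)\bar\Phi,\qquad (I\Phi)_{\alpha\dot\alpha}=iD_{\alpha\dot\alpha}(\bar\Phi-\Phi);\qquad \Delta=5\mu^2-\mathcal C.\tag{2.2}$$

The operator $k$ maps chiral superfields to chiral superfields. It is linear over the reals and symmetric, with $\langle\Phi,k\Phi\rangle=2\int\Phi\bar\Phi$. Also $\mu\langle\Phi,\Phi\rangle=\int(\Phi^2+\bar\Phi^2)$. In Appendix A we show that

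$$\mathcal C\Phi=(k^2-\mu^2)\Phi,\qquad \bar D^{\dot\alpha}(I\Phi)_{\alpha\dot\alpha}=D_\alpha(k-2\mu)\Phi .\tag{2.3}$$

Old minimal supergravity is described by a real superfield $H_{\alpha\dot\alpha}$ and a chiral compensator $\phi$. Its linearized action in AdS, as given in Eqs. (1.5) and (1.6) of [10], is

$$\begin{aligned}S_0=&-\int\Big\{\tfrac1{16}H^{\alpha\dot\alpha}D^\beta(\bar D^2-4\mu)D_\beta H_{\alpha\dot\alpha}-\tfrac1{48}\big([D_\alpha,\bar D_{\dot\alpha}]H^{\alpha\dot\alpha}\big)^2+\tfrac14\big(D_{\alpha\dot\alpha}H^{\alpha\dot\alpha}\big)^2\Big\}\\&-\tfrac14\mu^2(H,H)+(H,I\phi)-\tfrac32\langle\phi,(k-2\mu)\phi\rangle ,\end{aligned}\tag{2.4}$$

and is invariant under

$$\delta H_{\alpha\dot\alpha}=D_\alpha\bar L_{\dot\alpha}-\bar D_{\dot\alpha}L_\alpha,\qquad \delta\phi=-\tfrac1{12}(\bar D^2-4\mu)D^\alpha L_\alpha .\tag{2.5}$$

Matter couples through a real supercurrent $J_{\alpha\dot\alpha}$ and a chiral anomaly superfield $X$,

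$$S_{\rm int}=\kappa\big[(H,J)-3\langle\phi,X\rangle\big],\qquad\kappa^2=8\pi G_N .\tag{2.6}$$

The gauge variation of Eq. (2.6) is $-\kappa\int L^\alpha(\bar D^{\dot\alpha}J_{\alpha\dot\alpha}-D_\alpha X)+{\rm c.c.}$ Invariance therefore amounts to the Ferrara–Zumino conservation law [11],

$$\bar D^{\dot\alpha}J_{\alpha\dot\alpha}=D_\alpha X .\tag{2.7}$$

Define $G(H,\phi)$ and $Z(H,\phi)$ by $\delta S_0=(\delta H,G)-3\langle\delta\phi,Z\rangle$. They are gauge invariant, and the same argument gives the Bianchi identity

$$\bar D^{\dot\alpha}G_{\alpha\dot\alpha}=D_\alpha Z.\tag{2.8}$$

Taking $L_\alpha=-\frac12D_\alpha\Phi$ in Eq. (2.5) and using Eq. (A.6), we see that $(H,\phi)=(I\Phi,\frac23\mathcal C\Phi)$ is pure gauge. Hence any pair obeying Eq. (2.7) satisfies

$$(I\Phi,J)=2\langle\mathcal C\Phi,X\rangle .\tag{2.9}$$

We can now derive the identity that we need. *If $\bar D^{\dot\alpha}H_{\alpha\dot\alpha}=D_\alpha Y$ with $Y$ chiral, then*

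$$Z=(k-2\mu)\phi-\tfrac23\mathcal CY,\qquad G=-\Delta H+I\big[\phi-\tfrac53(k+2\mu)Y\big].\tag{2.10}$$

The formula for $Z$ follows by varying $\phi$ in Eq. (2.4) and applying Eq. (2.9) to the pair $(H,Y)$.

To obtain $G$, first take $H$ to be *transverse*, meaning $\bar D^{\dot\alpha}H_{\alpha\dot\alpha}=0$. The quantities squared in Eq. (2.4) then vanish, and Eq. (A.8) gives $G=-\Delta H+I\phi$. In the general case, solve the inhomogeneous Wess–Zumino equation $(k-2\mu)\Phi=Y$. This can always be done locally, which suffices for a local identity. By Eq. (2.3), $H-I\Phi$ is transverse, so gauge invariance gives

$$G(H,\phi)=G\big(H-I\Phi,\ \phi-\tfrac23\mathcal C\Phi\big)=-\Delta H+I\big[\phi+(\Delta-\tfrac23\mathcal C)\Phi\big].$$

On chiral superfields $\Delta-\frac23\mathcal C=-\frac53(k+2\mu)(k-2\mu)$, which completes the proof.

We shall also use three standard facts about the component form of the massless theory [12].

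(i) In Wess–Zumino gauge, with $M$ measured from its background value, Eqs. (2.4) and (2.6) become

$$\begin{aligned}S_0&=\int_x\big[h^{ab}\mathcal E_{ab}(h)-\tfrac12\bar\psi_aR^a_\mu(\psi)-\tfrac13(M^2+N^2-b_ab^a)\big],\\ S_{\rm int}&=\kappa\int_x\big[h_{ab}\theta^{ab}+\tfrac12\bar\psi_aj^a-\tfrac12b^aj^{(5)}_a-\tfrac16(MP+NQ)\big].\end{aligned}\tag{2.11}$$

Here $\int_x=\int d^4x\sqrt{-g}$, the operator $\mathcal E$ is given in Eq. (3.2), and for any mass parameter $\lambda$

$$R^a_\lambda(\psi)=\gamma^{abc}\nabla_b\psi_c-\lambda\gamma^{ab}\psi_b .\tag{2.12}$$

The second line of Eq. (2.11) defines the component currents, in the normalization of [1]. They obey $\nabla^a\theta_{ab}=0$ and $(\nabla_a+\frac12\mu\gamma_a)j^a=0$. We abbreviate $\theta=\theta^a_a$ and $u=\gamma\cdot j$.

(ii) If $X=0$, then $\theta$, $u$, $\nabla\cdot j^{(5)}$, $P$ and $Q$ vanish. The currents $j^{(5)}_a$, $j_a$ and $\theta_{ab}$ are then proportional to the lowest components of $J_{\alpha\dot\alpha}$, $D_{(\alpha}J_{\beta)\dot\alpha}$ and $[D_{(\alpha},\bar D_{(\dot\alpha}]J_{\beta)\dot\beta)}$.

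(iii) A configuration with $H=0$ is a linearized super-Weyl transformation of the background. Up to a gauge transformation it has $h_{ab}=g_{ab}\sigma$, $\psi_a=\gamma_a\chi$ and $b_a=\nabla_a\rho$.

Throughout, sources are taken to fall off fast enough to permit integration by parts. Inverse operators denote Feynman Green functions with normalizable, supersymmetry preserving boundary conditions, so they are symmetric and obey the same commutation relations as the operators they invert. Source independent determinants are dropped.

## 3. The massive graviton as a model calculation

The result of this section is known [4], but we need both the formula and the method. Let $L$ be the Lichnerowicz operator plus $6\mu^2$. On tensors and scalars,

$$Lh_{ab}=(-\Box-2\mu^2)h_{ab}+2\mu^2g_{ab}h,\qquad L\sigma=(-\Box+6\mu^2)\sigma .\tag{3.1}$$

It commutes with traces, divergences and gradients. The linearized Einstein operator is

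$$2\mathcal E_{ab}=-r_{ab}+\tfrac12g_{ab}r^c_c,\qquad r_{ab}=Lh_{ab}-\nabla_a\nabla_bh+2\nabla_{(a}\nabla^ch_{b)c}.\tag{3.2}$$

Adding the Fierz–Pauli term $-\frac12m^2(h_{ab}h^{ab}-h^2)$ to the Lagrangian gives the field equation

$$2\mathcal E_{ab}-m^2(h_{ab}-g_{ab}h)+\kappa\theta_{ab}=0.$$

We solve it in three steps. Its divergence gives $\nabla^ah_{ab}=\nabla_bh$. With this constraint $2\mathcal E^a_a=6\mu^2h$, so the trace equation contains no derivatives. What remains is a wave equation. Thus

$$h=-\frac{\kappa\theta}{3(m^2+2\mu^2)},\qquad (L+m^2)h_{ab}=\kappa\theta_{ab}-\nabla_a\nabla_bh+(m^2+3\mu^2)g_{ab}h.\tag{3.3}$$

Shifting the field by this solution completes the square, and leaves

$$\kappa^{-2}S_2=\tfrac12\int_x\Big[\theta^{ab}\frac1{L+m^2}\theta_{ab}-\frac{2+\xi}6\,\theta\frac1{L+m^2}\theta\Big],\qquad \xi\equiv\frac{2\mu^2}{m^2+2\mu^2}.\tag{3.4}$$

At $m=0$, Eq. (3.3) still solves the field equation, so Eq. (3.4) covers that case too.

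A second form will be useful. Write $\theta_{ab}=\theta^\perp_{ab}+\theta^L_{ab}$, where

$$\theta^L_{ab}=\mathcal E_{ab}(g\sigma)=(\nabla_a\nabla_b-g_{ab}\Box+3\mu^2g_{ab})\sigma,\qquad 3(L-2\mu^2)\sigma=\theta.\tag{3.5}$$

Then $\theta^\perp$ is transverse and traceless. For any function $F$, conservation gives $\int_x\theta^{L\,ab}F(L)\theta^L_{ab}=\int_x\theta F(L)(L-3\mu^2)\sigma$. Substituting in Eq. (3.4), we get

$$\kappa^{-2}S_2=\int_x\Big[\tfrac12\theta^{\perp ab}\frac1{L+m^2}\theta^\perp_{ab}-\frac\xi{12}\,\theta\frac1{-\Box+4\mu^2}\theta\Big].\tag{3.6}$$

The mass moves the pole in the transverse part, and multiplies the trace part by $\xi$.

## 4. Completing the square for the massive supermultiplet

Introduce an auxiliary chiral superfield $\Sigma$, and take

$$\boxed{\;S_m=S_0-m^2\Big[\tfrac12(H,H)+\langle\Sigma,(k+2\mu)\Sigma\rangle-3\langle\Sigma,\phi\rangle\Big].\;}\tag{4.1}$$

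Written out, the bracket is

$$\int\Big[\tfrac12H^{\alpha\dot\alpha}H_{\alpha\dot\alpha}+2\bar\Sigma\Sigma\Big]+\Big[\int_c(2\mu\Sigma^2-3\Sigma\phi)+{\rm c.c.}\Big].$$

The action is local and manifestly supersymmetric off shell, and is regular at $m=0$ and at $\mu=0$. For $m^2>0$ the field equations of $S_m+S_{\rm int}$ are

$$G-m^2H+\kappa J=0,\qquad Z-m^2\Sigma+\kappa X=0,\qquad \phi=\tfrac23(k+2\mu)\Sigma.\tag{4.2}$$

We follow the three steps of Sec. 3. First, apply $\bar D^{\dot\alpha}$ to the first equation and subtract $D_\alpha$ of the second. By Eqs. (2.7) and (2.8),

$$\bar D^{\dot\alpha}H_{\alpha\dot\alpha}=D_\alpha\Sigma .\tag{4.3}$$

Second, Eq. (2.10) now applies with $Y=\Sigma$. Inserting the third of Eqs. (4.2), we find that all derivatives cancel in $Z$:

$$Z=\tfrac23\big[(k^2-4\mu^2)-(k^2-\mu^2)\big]\Sigma=-2\mu^2\Sigma,\qquad G=-\Delta H-I(k+2\mu)\Sigma .\tag{4.4}$$

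Third, the remaining equations become

$$\Sigma=\frac{\kappa X}{m^2+2\mu^2},\qquad (\Delta+m^2)H=\kappa J-I(k+2\mu)\Sigma .\tag{4.5}$$

Conversely, define $\Sigma$, $\phi$ and $H$ by Eq. (4.5) and the third of Eqs. (4.2). Equations (2.3) and (2.7) give

$$(\Delta+m^2)\bar D^{\dot\alpha}H_{\alpha\dot\alpha}=D_\alpha\big[\kappa X-(k^2-4\mu^2)\Sigma\big]=(\Delta+m^2)D_\alpha\Sigma .$$

So Eq. (4.3) holds, and all of Eqs. (4.2) follow. This converse is valid at $m=0$ as well, where it gives a solution of the massless equations in a particular gauge.

In the absence of sources we have shown that

$$\Sigma=\phi=0,\qquad \bar D^{\dot\alpha}H_{\alpha\dot\alpha}=0,\qquad(\mathcal C-5\mu^2-m^2)H=0 .\tag{4.6}$$

These are the on-shell conditions for a single massive multiplet of superspin 3/2 [9]. Define $E\ge3$ by

$$m^2=E(E-3)\mu^2 .\tag{4.7}$$

For $E>3$ the multiplet consists of a spin 2 and a spin 1 particle of lowest energy $E$, and two spin 3/2 particles of lowest energies $E\mp\frac12$, in units of $\mu$. This can also be read off from Eq. (5.3) below. Nothing else propagates.

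Now shift all three superfields by the solution (4.5). The total action becomes $S_m$ of the shifted fields, plus one half of $S_{\rm int}$ evaluated on the solution. By Eq. (2.9), the latter is

$$S_{\rm eff}=\frac{\kappa^2}2\Big(J,\frac1{\Delta+m^2}J\Big)-\kappa\Big\langle X,\Big(\frac{\mathcal C}{\Delta+m^2}+1\Big)(k+2\mu)\Sigma\Big\rangle .$$

Since $\mathcal C+\Delta=5\mu^2$, we obtain

$$\boxed{\;\kappa^{-2}S_{\rm eff}=\frac12\Big(J,\frac1{\Delta+m^2}J\Big)-\frac{m^2+5\mu^2}{m^2+2\mu^2}\Big\langle X,\frac{k+2\mu}{\Delta+m^2}X\Big\rangle\;}\tag{4.8}$$

for all $m^2\ge0$.

To get the analog of Eq. (3.6), write $J=J^\perp+I\Phi$ with $(k-2\mu)\Phi=X$, so that $J^\perp$ is transverse. By Eq. (2.9) the cross terms vanish, and $(I\Phi,F(\Delta)I\Phi)=2\langle\mathcal CF(\Delta)\Phi,X\rangle$. On chiral superfields,

$$\mathcal C-\frac{m^2+5\mu^2}{m^2+2\mu^2}(k^2-4\mu^2)=\tfrac32\,\xi\,(\Delta+m^2),$$

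because $k^2-4\mu^2=\mathcal C-3\mu^2$. Therefore

$$\kappa^{-2}S_{\rm eff}=\frac12\Big(J^\perp,\frac1{\Delta+m^2}J^\perp\Big)+\frac32\,\xi\,\Big\langle X,\frac1{k-2\mu}X\Big\rangle .\tag{4.9}$$

We add three remarks on the action (4.1).

*The tuning is necessary.* Replace $k+2\mu$ in Eq. (4.1) by $\alpha(k+\beta\mu)$, with real constants $\alpha$ and $\beta$. Equation (4.3) is unchanged, but now

$$Z=\tfrac23\big[(\alpha-1)k^2+\alpha(\beta-2)\mu k+(1-2\alpha\beta)\mu^2\big]\Sigma .$$

The equation for $\Sigma$ is algebraic only if $\alpha=1$ and $\beta=2$. Compare the flat space model of [7], written as in Eq. (3.10) of the second paper in [6]. Its direct covariantization has $\phi=-\frac14(\bar D^2-4\mu)V$ with $V$ real, and mass term $-\frac12m^2[(H,H)-\frac92\int V^2]$. The $V$ equation gives $V=\frac23(\Sigma+\bar\Sigma)$ with $\Sigma\equiv Z/m^2$, so that $\phi=\frac23(k+\mu)\Sigma$. This corresponds to $\alpha=\beta=1$, and for $\mu\neq0$ it propagates an extra chiral multiplet.

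*Nonconserved sources.* For $m\ne0$, let $J$ be any real vector superfield and $X$ any chiral superfield. Shift $(H,\phi,\Sigma)$ by

$$(H_0,\phi_0,\Sigma_0)=\kappa m^{-2}\big(J,\ \tfrac23(k+2\mu)X,\ X\big).$$

The cross term in the mass term cancels the original coupling. What remains is a local term quadratic in the sources, and a coupling of the form (2.6) with $\kappa J$ and $\kappa X$ replaced by $G(H_0,\phi_0)$ and $Z(H_0,\phi_0)$. These are conserved by Eq. (2.8). Thus Eq. (4.8) determines the propagator of $H$ and $\phi$ between arbitrary sources.

*The partially massless point.* At $m^2=-2\mu^2$, Eqs. (2.3) and (4.4) show that

$$\delta H=I\Omega,\qquad\delta\Sigma=(k-2\mu)\Omega,\qquad\delta\phi=\tfrac23(k^2-4\mu^2)\Omega\tag{4.10}$$

solves the source-free equations for every chiral $\Omega$. Since $S_m$ is quadratic, Eq. (4.10) is a gauge invariance. It can be used locally to set $\Sigma=0$, and Eq. (4.6) then describes the nonunitary partially massless multiplet of [8,9]. By Eq. (2.9), $\delta S_{\rm int}=6\kappa\mu^2\langle\Omega,X\rangle$. Only matter with $X=0$ can couple at this point, which explains the pole in the coefficient of Eq. (4.8).

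## 5. The component effective action and its limits

Equation (4.9) relates the massive effective action to the massless one by a simple rule: *insert $\Delta/(\Delta+m^2)$ in the transverse part, and multiply the remainder by $\xi$.* We can therefore find its component form from the massless action (2.11), without reducing Eq. (4.1) to components.

We first identify the two parts. The pair $(I\Phi,X)$ equals $(G,Z)$ evaluated at $H=0$, $\phi=\Phi$. By fact (iii) of Sec. 2, its component currents have the form $\mathcal E_{ab}(g\sigma)$, $R^a_\mu(\gamma\chi)$ and $\nabla_a\rho$, together with $P$ and $Q$. By fact (ii), the components of $J^\perp$ are transverse and traceless, and have $P=Q=0$. The superfield decomposition is thus the same as the component decompositions (3.5) and (C.2), together with the splitting of $j^{(5)}_a$ into transverse and gradient parts.

Eliminating $b_a$, $M$ and $N$ from Eq. (2.11) gives the contact terms $-\frac3{16}\kappa^2j^{(5)}\cdot j^{(5)}+\frac1{48}\kappa^2(P^2+Q^2)$, as in [1]. Adding Eq. (3.6) at $m=0$ and Eq. (C.4) at $\lambda=\mu$, we find that the massless effective action is $S^\perp+S^L$, where

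$$\kappa^{-2}S^\perp=\int_x\Big[\tfrac12\theta^{\perp ab}\frac1L\theta^\perp_{ab}+\tfrac18\bar j^{\perp a}\frac1{\not\nabla+\mu}j^\perp_a-\tfrac3{16}j^{(5)\perp}\cdot j^{(5)\perp}\Big],\tag{5.1}$$

$$\begin{aligned}\kappa^{-2}S^L=\int_x\Big[&-\tfrac1{12}\theta\frac1{-\Box+4\mu^2}\theta-\tfrac1{48}\bar u\frac1{\not\nabla-2\mu}u\\&-\tfrac3{16}(\nabla\cdot j^{(5)})\frac1{-\Box}(\nabla\cdot j^{(5)})+\tfrac1{48}(P^2+Q^2)\Big].\end{aligned}\tag{5.2}$$

In Appendix B we show that

$$\Delta=L\ \text{ on }\theta^\perp_{ab},\qquad \Delta=-(\not\nabla+\mu)(\not\nabla-2\mu)\ \text{ on }j^\perp_a,\qquad \Delta=-\Box-\mu^2\ \text{ on }j^{(5)\perp}_a.\tag{5.3}$$

We now apply the rule to each current in turn.

For $\theta_{ab}$ it gives exactly Eq. (3.6), and hence Eq. (3.4).

For $j_a$, define

$$\lambda_+=(E-2)\mu,\quad\lambda_-=-(E-1)\mu,\qquad w_+=\frac E{2E-3},\quad w_-=\frac{E-3}{2E-3}.\tag{5.4}$$

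Then $\Delta+m^2=-(\not\nabla+\lambda_+)(\not\nabla+\lambda_-)$, and

$$\frac1{\not\nabla+\mu}\,\frac\Delta{\Delta+m^2}=\sum_\pm\frac{w_\pm}{\not\nabla+\lambda_\pm},\qquad \sum_\pm w_\pm\frac{2\mu}{\lambda_\pm+\mu}=\frac2{(E-1)(E-2)}=\xi .\tag{5.5}$$

Comparing with Eq. (C.4), we see that both parts of the fermionic action are reproduced by two massive gravitinos, weighted by $w_\pm$. The transverse part already fixes these weights, so the second identity in Eq. (5.5) is an independent check of the factor $\xi$.

For $j^{(5)}_a$, we subtract the massless contact term. The remainder is $\frac3{16}m^2$ times a kernel equal to $(-\Box-\mu^2+m^2)^{-1}$ on transverse vectors and to $(m^2+2\mu^2)^{-1}$ on gradients. This is the Proca propagator for squared mass $m^2+2\mu^2$, which checks $\xi$ once more.

Collecting terms, and using Eq. (C.6), we arrive at

$$\boxed{\begin{aligned}\kappa^{-2}S_{\rm eff}=\int_x\Big\{&-\frac3{16}j^{(5)}_aj^{(5)a}+\frac\xi{48}(P^2+Q^2)\\
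&+\frac12\Big[\theta^{ab}\frac1{L+m^2}\theta_{ab}-\frac{2+\xi}6\,\theta\frac1{L+m^2}\theta\Big]\\
&+\frac18\sum_\pm w_\pm\Big[\bar j^a\frac1{\not\nabla+\lambda_\pm}j_a+\bar u\,f_{\lambda_\pm}(\not\nabla)\,u\Big]\\
&+\frac3{16}\Big[j^{(5)a}\frac{m^2}{-\Box-\mu^2+m^2}j^{(5)}_a+(\nabla\cdot j^{(5)})\frac{1-\xi}{-\Box+2\mu^2+m^2}(\nabla\cdot j^{(5)})\Big]\Big\},\end{aligned}}\tag{5.6}$$

where $\xi=2\mu^2/(m^2+2\mu^2)$ and

$$f_\lambda(x)=\frac{(\lambda+2\mu)x+\lambda^2+2\mu\lambda+3\mu^2}{3(\lambda+\mu)(\lambda^2+3\mu^2-x^2)} .\tag{5.7}$$

Equation (5.6) is invariant under the AdS supersymmetry transformations of the currents, because it equals the superspace expression (4.8).

Apart from its first line, Eq. (5.6) is the exchange of canonically normalized Fierz–Pauli, Rarita–Schwinger and Proca fields, with couplings

$$\kappa h_{ab}\theta^{ab}+\tfrac12\kappa\sum_\pm\sqrt{w_\pm}\,\bar\psi_{\pm a}j^a+\sqrt{\tfrac38}\,\kappa m\,A^aj^{(5)}_a .\tag{5.8}$$

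All of these couplings are real for $m^2\ge0$, so none of the exchanged particles is a ghost. The axial current contact term does not depend on $m$. The $P^2+Q^2$ term, which in supersymmetric Yang–Mills theory is a quartic gaugino interaction [1], is reduced by the factor $\xi$.

Three limits are of interest.

(a) *$m\to0$ at fixed $\mu$.* Here $\xi\to1$, $w_+\to1$ and $\lambda_+\to\mu$, while $w_-\simeq m^2/9\mu^2$. The second gravitino and the vector decouple, and $f_\mu(x)=-\frac12(x-2\mu)^{-1}$. The limit is the massless result, so there is no discontinuity in any component. Letting $\mu\to0$ afterwards gives

$$\begin{aligned}\kappa^{-2}S_{\rm eff}=\int d^4x\Big[&-\tfrac3{16}j^{(5)}\cdot j^{(5)}+\tfrac1{48}(P^2+Q^2)+\tfrac12\theta^{ab}\frac1{-\Box}\theta_{ab}-\tfrac14\theta\frac1{-\Box}\theta\\&+\tfrac18\bar j^a\frac1{\not\partial}j_a-\tfrac1{16}\bar u\frac1{\not\partial}u\Big].\end{aligned}\tag{5.9}$$

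Since $\bar j\cdot\gamma=-\bar u$, this is Eq. (5.1) of [1].

(b) *$\mu\to0$ at fixed $m$.* Here $\xi\to0$, $w_\pm\to\frac12$ and $\lambda_\pm\to\pm m$. The $P^2+Q^2$ term disappears, and the relative coefficients $-\frac12$ of the trace terms in Eq. (5.9) become $-\frac13$, as in [3].

(c) *$m,\mu\to0$ at fixed $\xi$.* The limit is Eq. (5.9) minus $(1-\xi)\kappa^{-2}S^L$, with $S^L$ taken at $\mu=0$. The extra term is the exchange of one massless chiral multiplet coupled to $X$. Its strength interpolates between zero and the full flat space discontinuity as $m/\mu$ runs from $0$ to $\infty$.

## Appendix A. Conventions and superspace identities

The metric has signature $(-,+,+,+)$, and $\{\gamma_a,\gamma_b\}=2g_{ab}$. The matrices $\gamma^{ab}$ and $\gamma^{abc}$ are antisymmetrized with unit weight. On spinors, $[\nabla_a,\nabla_b]=-\frac12\mu^2\gamma_{ab}$.

Our superspace conventions are those of [9], with $\mu$ real:

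$$\begin{gathered}\{D_\alpha,\bar D_{\dot\alpha}\}=-2iD_{\alpha\dot\alpha},\qquad\{D_\alpha,D_\beta\}=-4\mu M_{\alpha\beta},\qquad\{\bar D_{\dot\alpha},\bar D_{\dot\beta}\}=4\mu\bar M_{\dot\alpha\dot\beta},\\ [D_\alpha,D_{\beta\dot\beta}]=i\mu\varepsilon_{\alpha\beta}\bar D_{\dot\beta},\qquad[\bar D_{\dot\alpha},D_{\beta\dot\beta}]=-i\mu\varepsilon_{\dot\alpha\dot\beta}D_\beta .\end{gathered}\tag{A.1}$$

Here $D^2=D^\alpha D_\alpha$, $\bar D^2=\bar D_{\dot\alpha}\bar D^{\dot\alpha}$, $\Box=-\frac12D^{\alpha\dot\alpha}D_{\alpha\dot\alpha}$, and $\int U=-\frac14\int_c(\bar D^2-4\mu)U$. On a superfield with $n$ symmetrized undotted and $\bar n$ symmetrized dotted indices, the Casimir operator (Eq. (3.4) of [9]) is

$$\mathcal C=\Box+\tfrac14\mu(D^2+\bar D^2)+\tfrac12\mu^2\big[n(n+2)+\bar n(\bar n+2)\big].\tag{A.2}$$

Equation (A.1) gives

$$\begin{gathered}[\bar D^2,D_\beta]=4iD_{\beta\dot\beta}\bar D^{\dot\beta}+4\mu D_\beta=4i\bar D^{\dot\beta}D_{\beta\dot\beta}-4\mu D_\beta,\\ [D^2,D_{\beta\dot\beta}]=-i\mu[D_\beta,\bar D_{\dot\beta}].\end{gathered}\tag{A.3}$$

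Let $\mathcal A=D^\beta(\bar D^2-4\mu)D_\beta$. Moving $\bar D^2$ to the right or to the left,

$$\mathcal A=D^2\bar D^2+4iD^\beta D_{\beta\dot\beta}\bar D^{\dot\beta}=\bar D^2D^2+4i\bar D^{\dot\beta}D_{\beta\dot\beta}D^\beta .\tag{A.4}$$

Average these two forms, and commute $D_{\beta\dot\beta}$ to the left. The result is

$$\mathcal A=\tfrac12\{D^2,\bar D^2\}-8\Box-4\mu(D^2+\bar D^2).\tag{A.5}$$

For chiral $\Phi$, Eq. (A.4) gives $\mathcal A\Phi=0$. Equation (A.5) then implies

$$\mathcal C\Phi=\tfrac1{16}(\bar D^2-4\mu)D^2\Phi=(k^2-\mu^2)\Phi .\tag{A.6}$$

From Eqs. (A.1) and (A.3) we also have $\bar D^{\dot\alpha}D_{\alpha\dot\alpha}\Phi=-2i\mu D_\alpha\Phi$ and $\bar D^{\dot\alpha}D_{\alpha\dot\alpha}\bar\Phi=-iD_\alpha k\Phi$. This proves Eq. (2.3).

Finally, Eqs. (1.5), (3.6) and (3.9) of [9] state that, for real transverse $H$ and for any $U$ with one undotted index,

$$D^2H=\bar D^2H=6\mu H,\qquad D^2D_{(\alpha}U_{\beta)\dots}=-4\mu D_{(\alpha}U_{\beta)\dots}\,.\tag{A.7}$$

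On transverse $H$ we thus have $\mathcal C=\Box+6\mu^2$ and $\mathcal A=-8\Box-12\mu^2$, so that

$$-\big(\tfrac18\mathcal A+\tfrac12\mu^2\big)H=(\Box+\mu^2)H=-\Delta H .\tag{A.8}$$

## Appendix B. The operator $\Delta$ on the transverse currents

Let $J$ be transverse. Since $\Delta$ commutes with the covariant derivatives, we may evaluate it directly on the three superfields listed in fact (ii) of Sec. 2. For $J$ itself, Eq. (A.8) gives $\Delta=-\Box-\mu^2$.

For the tensor, set $T=[D_\alpha,\bar D_{\dot\alpha}]J_{\beta\dot\beta}$ and $V=iD_{\alpha\dot\alpha}J_{\beta\dot\beta}$, both symmetrized in each type of index. Then $T-2V=2D_{(\alpha}\bar D_{(\dot\alpha}J_{\beta)\dot\beta)}$. Equations (A.7) and (A.3) give

$$D^2(T-2V)=-4\mu(T-2V),\qquad D^2V=6\mu V+\mu T .$$

Hence $D^2T=-2\mu T+20\mu V$. Because $T$ is real and $V$ is imaginary, $(D^2+\bar D^2)T=-4\mu T$. Equation (A.2) now gives $\mathcal C=\Box+7\mu^2$, so $\Delta=-\Box-2\mu^2=L$.

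For the spinor $S_{\alpha\beta\dot\alpha}=D_\alpha J_{\beta\dot\alpha}$, which is symmetric by transversality, the same equations give

$$D^2S=-4\mu S,\qquad\bar D^2S=10\mu S+4iD_{\alpha\dot\gamma}\bar D^{\dot\gamma}J_{\beta\dot\alpha},$$

and therefore

$$\Delta S=-(\Box+2\mu^2)S-i\mu D_{\alpha\dot\gamma}\bar D^{\dot\gamma}J_{\beta\dot\alpha}.$$

The last term is $\mu$ times the Dirac operator acting on the conjugate spinor. On transverse, gamma traceless vector-spinors, $\not\nabla^2=\Box+4\mu^2$. In Majorana notation we thus have

$$\Delta=-\not\nabla^2+2\mu^2+\mu\not\nabla e^{i\vartheta\gamma_5},\tag{B.1}$$

where the constant $\vartheta$ depends on the phase relating $S$ to $j_a$.

To fix $\vartheta$, take $J=I\Phi$ with $k\Phi=2\mu\Phi$. This current is transverse, and by Eq. (2.3) it has $\Delta=2\mu^2$. Its spinor component is $j^L_a$ of Eq. (C.2) with $\not\nabla\chi=2\mu\chi$, that is, $j_a=\mu\gamma_a\chi-2\nabla_a\chi$. By Eq. (C.3) it obeys $\not\nabla j_a=\mu j_a$. Equation (B.1) takes the value $2\mu^2$ on these solutions only if $e^{i\vartheta\gamma_5}=1$. This completes the proof of Eq. (5.3).

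## Appendix C. Exchange of one massive gravitino

We compute, in our conventions, the exchange studied in [5]. The Lagrangian is $-\frac12\bar\psi_aR^a_\lambda(\psi)+\frac12\kappa\bar\psi_aj^a$, with $\lambda\ne0,-\mu$. On transverse, gamma traceless fields, $R_\lambda=\not\nabla+\lambda$. On the remaining fields,

$$R^a_\lambda(\gamma\chi)=2\gamma^{ab}\nabla_b\chi-3\lambda\gamma^a\chi,\qquad R^a_\lambda(\nabla\chi)=\tfrac32\mu^2\gamma^a\chi-\lambda\gamma^{ab}\nabla_b\chi .\tag{C.1}$$

Write $j=j^\perp+j^L$, where

$$j^{La}=R^a_\mu(\gamma\chi)=-2\nabla^a\chi+\gamma^a(2\not\nabla-3\mu)\chi,\qquad 6(\not\nabla-2\mu)\chi=u .\tag{C.2}$$

Then $j^\perp$ is transverse and gamma traceless. Equation (C.1) gives

$$R^a_\lambda(\mu\gamma\chi-2\nabla\chi)=(\lambda+\mu)j^{La}.\tag{C.3}$$

The field equation $R_\lambda(\psi)=\frac12\kappa j$ is therefore solved by

$$\psi_a=\frac\kappa2\Big[\frac1{\not\nabla+\lambda}j_a^\perp+\frac{\mu\gamma_a\chi-2\nabla_a\chi}{\lambda+\mu}\Big].$$

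For any spinor $\eta$, the Majorana property and current conservation give $\bar j^a\gamma_a\eta=-\bar u\eta$ and $\int_x\bar j^a\nabla_a\eta=\frac12\mu\int_x\bar u\eta$. The effective action $S_{3/2}=\frac14\kappa\int_x\bar j^a\psi_a$ is thus

$$\kappa^{-2}S_{3/2}=\int_x\Big[\frac18\bar j^{\perp a}\frac1{\not\nabla+\lambda}j^\perp_a-\frac1{48}\,\frac{2\mu}{\lambda+\mu}\,\bar u\frac1{\not\nabla-2\mu}u\Big].\tag{C.4}$$

To express this in terms of the full current, we use

$$\not\nabla\nabla_a\chi=\nabla_a\not\nabla\chi-\tfrac32\mu^2\gamma_a\chi,\qquad\not\nabla\gamma_a\chi=2\nabla_a\chi-\gamma_a\not\nabla\chi .$$

Let $x$ denote $\not\nabla$ acting on spinors, and set $d=\lambda^2+3\mu^2-x^2$. Solving a two by two linear system gives $(\not\nabla+\lambda)^{-1}j^L_a=\nabla_a(p\chi)+\gamma_a(q\chi)$, with

$$p=\frac{6\mu-2\lambda-2x}d,\qquad q=\frac{(x+\lambda)(2x-3\mu)-3\mu^2}d .$$

It follows that

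$$\int_x\bar j^{La}\frac1{\not\nabla+\lambda}j^L_a=\int_x\bar u\big(\tfrac12\mu p-q\big)\chi=-\int_x\bar u\,\frac{(x+\lambda)(x-\mu)-3\mu^2}{3(x-2\mu)\,d}\,u .\tag{C.5}$$

When Eq. (C.5) is used to eliminate $j^\perp$ from Eq. (C.4), the factor $x-2\mu$ cancels, because

$$(\lambda+\mu)\big[(x+\lambda)(x-\mu)-3\mu^2\big]-\mu d=(x-2\mu)\big[(\lambda+2\mu)x+\lambda^2+2\mu\lambda+3\mu^2\big].$$

With $f_\lambda$ as in Eq. (5.7), the result is

$$\kappa^{-2}S_{3/2}=\frac18\int_x\Big[\bar j^a\frac1{\not\nabla+\lambda}j_a+\bar u\,f_\lambda(\not\nabla)\,u\Big].\tag{C.6}$$
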